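# Many weak moments with estimated nuisance functions: the Newey–Windmeijer limit under sharp growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $m$ possibly nonlinear moment conditions with estimated nuisance functions, $N$ observations, and concentration parameter $\mu^2$. Wang, Chan and Ye proved that a cross-fitted continuously updated estimator has the Newey–Windmeijer normal limit if $m^3/N\to0$, $m=O(\mu^2)$, and the nuisance errors satisfy rate conditions that tighten with $m$. We construct an estimator with the same variance formula that is asymptotically normal whenever $m=o(N)$ and $m=o(\mu^4)$. Its nuisance conditions are the usual ones of double machine learning, imposed on one-dimensional projections of the moments. We show that neither growth condition can be weakened for any estimator. We also show that the continuously updated estimator can fail once $m$ is of order $\sqrt N$.

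## 1. Introduction

### Previous results

Newey and Windmeijer [NW] found the limit law of the continuously updated estimator (CUE) in general moment models with many weak moments. They require $m^3/N\to0$ and $m=O(\mu^2)$. Ye et al. [Y] and Zhang et al. [Z] allowed estimated nuisance functions in particular linear models.

The most general result I know is Theorem 2 of Wang, Chan and Ye [WCY]. It covers nonlinear moments and arbitrary nuisance learners, under the same two growth conditions. The recent extension to censored outcomes by Bu et al. [B] also assumes $m^3/N\to0$.

More is known for linear instrumental variable regression without learned nuisance functions. There, jackknife estimators allow $m$ proportional to $N$ and $m=o(\mu^4)$ [C], and the latter condition is necessary [MS]. These estimators do not use the optimal weight matrix, and under heteroskedasticity they generally do not have the variance of [NW].

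### What is new

Theorem 1 treats general nonlinear moments and a vector parameter whose components may be identified with different strengths. Under standard moment bounds it compares with [WCY] as follows.

| | [WCY, Theorem 2] | Theorem 1 |
|---|---|---|
| Number of moments | $m=o(N^{1/3})$ | $m=o(N)$ |
| Identification strength | $m=O(\mu^2)$ | $m=o(\mu^4)$ |
| $L^2$ error from the nuisance estimate | $o(m^{-1/2})$ per coordinate | $o(1)$ per unit projection |
| Bias from the nuisance estimate | $o((mN)^{-1/2})$ per coordinate | $o(N^{-1/2})$ per unit projection |

In the last two rows, the left condition implies the right one by Cauchy–Schwarz, but not conversely. The variance estimator and the over-identification test extend to the larger range.

Theorem 2 shows that $m=o(N)$ and $m=o(\mu^4)$ are both sharp, and that the CUE has to be replaced to reach this range. Section 5 verifies the assumptions in all three causal models of [WCY].

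The estimator combines known devices:

- deleting own-observation terms, as in jackknife GMM [NW];
- orthogonalizing the Jacobian against the moments [K];
- cross-fitting over pairs of folds [ET];
- fitting nuisance functions on separate samples [NR];
- Le Cam's one-step update.

The key observation is that, in this combination, the weight matrix only needs to be consistent when applied to a fixed vector. This holds for $m=o(N)$, and no rate of convergence is needed.

## 2. The main theorem

### Setting

Let $O_1,\dots,O_N$ be i.i.d. with law $P$, and let $O$ be an independent copy. Write $Pf=\int f\,dP$, which is random if $f$ is. The symbol $E$ integrates over all randomness. Matrix norms are spectral unless marked otherwise. For a random vector $X$ put
$$[X]_s=\sup_{\|v\|=1}\big(E|v^TX|^s\big)^{1/s},$$
where $v$ is deterministic. Everything may depend on $N$ except $p,\mathcal B,q,t,K$ below and the generic constants $C$.

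Let $\mathcal B\subset\mathbb R^p$ be compact and convex with nonempty interior. The moment function $g(o;\beta,\eta)\in\mathbb R^m$ is jointly measurable and twice continuously differentiable in $\beta$. It satisfies $Pg(\beta_0,\eta_0)=0$, where $\beta_0\in\mathcal B$.

Let $G_r=\partial_r g$ be the derivative in $\beta_r$. With all functions evaluated at $(\beta_0,\eta_0)$, define
$$\Omega=Pgg^T,\qquad W=\Omega^{-1},\qquad \Gamma_r=PG_rg^T,$$
$$U_r=G_r-PG_r-\Gamma_rWg,\qquad \Lambda_{rs}=P\,U_r^TWU_s .$$
Let $M(\beta)=\sqrt N\,Pg(\beta,\eta_0)$, with Jacobian $D(\beta)$. Assume that $H=D(\beta_0)^TWD(\beta_0)$ is nonsingular, and put
$$S=H^{1/2},\qquad \mu^2=\lambda_{\min}(H),\qquad \sigma=(\mu^2+m)^{-1/2},\qquad \tau=\mu\sigma .$$
The Newey–Windmeijer variance is
$$\mathcal V=H^{-1}(H+\Lambda)H^{-1}.$$

Let $F(o;\beta,\eta)$ stack $g$ and its first and second $\beta$-derivatives into one vector. Put $\delta(\beta,\eta)=F(\beta,\eta)-F(\beta,\eta_0)$, and let $\delta_1$ be $\delta$ without the second derivatives. Let $\hat\eta$ be the output of a learner trained on $n=N/20$ observations. (Discard at most 19 observations so that $n$ is an integer.) It takes values in a set $\mathcal T\ni\eta_0$.

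**(A1) Moments.** $\Omega\succeq2tI$ for a known $t>0$. For some $q\ge4$ with $q>p$, some $\zeta=\zeta_N$, and all $(\beta,\eta)\in\mathcal B\times\mathcal T$,
$$PFF^T\preceq KI,\qquad P\,\|F\|^{q-2}FF^T\preceq K\zeta^{q/2-1}I .$$

**(A2) Identification.** For all $\beta\in\mathcal B$ and $r\le p$,
$$\|S(\beta-\beta_0)\|\le K\|M(\beta)\|,\qquad \|\partial_rD(\beta)S^{-1}\|\le K .$$

**(A3) Nuisance estimation.**

- (a) $\sup_{\eta\in\mathcal T}[\delta_1(O;\beta_0,\eta)]_2\to0$.
- (b) $\sqrt N\,[P\delta_1(\beta_0,\hat\eta)]_2\to0$.
- (c) $\sup_{\beta\in\mathcal B}\sqrt N\,[P\delta(\beta,\hat\eta)]_q\le K$.

If $[F]_q$ is bounded, Hölder's inequality gives (A1) with $\zeta=m$. Section 5 gives another case with $\zeta=m$. In (A3)(b) and (c) the supremum over directions is outside the expectation over the training sample.

The learner is used a bounded number of times. It therefore suffices that $\hat\eta$ agree, with probability tending to one, with a function of its training sample that satisfies the assumptions.

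Conditions (A1) and (A2) are versions of Assumptions 2(a), 3(b) and S1 of [WCY]. We impose the derivative bounds on all of $\mathcal B$, and the moment bounds on all of $\mathcal T$. Values of $\beta$ away from $\beta_0$ matter only for the pilot estimator below.

### The estimator

Split the sample into four equal folds $I_1,\dots,I_4$. For each ordered pair $(k,l)$, including $k=l$, let $\mathcal I_{kl}=\{(i,j)\in I_k\times I_l:i\ne j\}$. For $\mathbb R^m$-valued functions $x,y$ and a matrix $Q$, put
$$T(x,Q,y)=\frac N{|\mathcal I_{kl}|}\sum_{(i,j)\in\mathcal I_{kl}}x(O_i)^TQ\,y(O_j).$$
Choose ten disjoint subsamples of size $n$ outside $I_k\cup I_l$. Train $\hat\eta_1,\dots,\hat\eta_6$ on six of them, and let $\mathbb P_1,\dots,\mathbb P_4$ be the empirical measures of the other four.

1. **Pilot.** Let $\hat M_a(\beta)=\sqrt N\,\mathbb P_ag(\beta,\hat\eta_a)$ for $a=1,2$. Let $\tilde\beta$ be a measurable minimizer of $\hat M_1(\beta)^T\hat M_2(\beta)$ over $\mathcal B$. Write $g^{(a)}$ and $G_r^{(a)}$ for $g$ and $G_r$ evaluated at $(\tilde\beta,\hat\eta_a)$.

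2. **Weights.** Let $\hat\Omega=\mathbb P_3\,g^{(3)}g^{(3)T}$ and $\hat\Gamma_r=\mathbb P_4\,G_r^{(4)}g^{(4)T}$. Obtain $\hat W$ from $\hat\Omega$ by replacing each eigenvalue $\lambda$ by $1/\max(\lambda,t)$. Put $\hat B_r=\hat W\hat\Gamma_r^T\hat W$.

3. **Update.** Put
$$\Psi_r=T(G_r^{(5)},\hat W,g^{(6)})-T(g^{(5)},\hat B_r,g^{(6)}),\qquad \hat H_{rs}=T(G_r^{(5)},\hat W,G_s^{(6)}).$$
Let $\hat\beta_{kl}=\tilde\beta-\hat H^{-1}\Psi$, with any convention if $\hat H$ is singular. Also put
$$\hat\Lambda_{rs}=\frac1{|I_k|}\sum_{i\in I_k}\big\{(G_r^{(5)T}\hat W-g^{(5)T}\hat B_r)\,G_s^{(5)}\big\}(O_i),\qquad J_{kl}=\frac{T(g^{(5)},\hat W,g^{(6)})}{\sqrt{2m}}.$$

With $w_{kl}=|\mathcal I_{kl}|/\{N(N-1)\}$, which sum to one, define
$$\hat\beta=\sum_{k,l}w_{kl}\hat\beta_{kl},\qquad J=\sum_{k,l}w_{kl}J_{kl},\qquad \hat{\mathcal V}=\hat H^{-1}(\hat H+\hat\Lambda)\hat H^{-1}.$$
Any fixed pair $(k,l)$ may be used for $\hat{\mathcal V}$. The number of splits is chosen to keep the proof simple, and we make no finite-sample claims.

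**Theorem 1.** *Assume (A1)–(A3), $\zeta/N\to0$ and $m/\mu^4\to0$. Then $V_N=\tau^2S\mathcal VS$ is bounded, and the following hold.*

1. *If $V_N\to V$, then $\tau S(\hat\beta-\beta_0)\rightsquigarrow N(0,V)$.*
2. *$\tau^2S\hat{\mathcal V}S-V_N\to0$ in probability. If $\liminf\lambda_{\min}(V_N)>0$, then for any deterministic nonzero vectors $\ell=\ell_N$,*
$$\ell^T(\hat\beta-\beta_0)\big/(\ell^T\hat{\mathcal V}\ell)^{1/2}\rightsquigarrow N(0,1).$$
3. *If $m\to\infty$, then $J\rightsquigarrow N(0,1)$.*

Since $V_N=\tau^2(I+S^{-1}\Lambda S^{-1})$, the eigenvalue condition in part 2 is automatic when $m=O(\mu^2)$. It also holds when $\Lambda\succeq mI/C$ and $\|S\|=O(\mu)$. In other cases $V$ may be singular, as in the linear theory [C].

To recover the conclusion of [WCY], suppose as they do that $m=O(\mu^2)$, $S_N^{-1}HS_N^{-T}\to H_\infty\succ0$ and $S_N^{-1}\Lambda S_N^{-T}\to\Lambda_\infty$. Then $\tau^{-1}S_N^TS^{-1}$ is bounded. Part 1, applied along subsequences, gives
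$$S_N^T(\hat\beta-\beta_0)\rightsquigarrow N\big(0,\;H_\infty^{-1}+H_\infty^{-1}\Lambda_\infty H_\infty^{-1}\big).$$

## 3. Proof of Theorem 1

The condition $m/\mu^4\to0$ gives
$$\tau\le1,\qquad \sqrt m\,\sigma\le1,\qquad \frac\sigma\tau=\frac1\mu\to0,\qquad \frac{\sigma}{\tau^2}=\frac1{\mu\tau}\to0. \tag{1}$$
By (A1) and Hölder's inequality, uniformly on $\mathcal B\times\mathcal T$,
$$P\|F\|^2FF^T\preceq K\zeta I,\qquad [F]_4^4\le K\zeta,\qquad [F]_q^q\le K\zeta^{q/2-1}. \tag{2}$$
The moment bounds also justify differentiating twice under $P$.

### 3.1 The pilot

**Lemma 1.** $\tau S(\tilde\beta-\beta_0)=O_p(1)$.

*Proof.* Write $M(\beta)=\bar D(\beta)S(\beta-\beta_0)$, where
$$\bar D(\beta)=\int_0^1D(\beta_0+s(\beta-\beta_0))S^{-1}\,ds .$$
We have $\|\bar D(\beta_0)\|^2\le\|\Omega\|\le K$. By (A2), $\bar D$ and its first derivatives are therefore bounded on $\mathcal B$.

Let $\xi_a=\hat M_a-M$. For $|\alpha|\le2$,
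$$\partial^\alpha\xi_a(\beta)=\sqrt N(\mathbb P_a-P)\partial^\alpha g(\beta,\hat\eta_a)+\sqrt NP\{\partial^\alpha g(\beta,\hat\eta_a)-\partial^\alpha g(\beta,\eta_0)\}.$$
Rosenthal's inequality states that for centered i.i.d. $Y_i$,
$$E\Big|n^{-1/2}\sum_{i\le n} Y_i\Big|^q\le C\{(EY_1^2)^{q/2}+n^{1-q/2}E|Y_1|^q\}.$$
Apply it to projections of the first term, conditionally on $\hat\eta_a$, and use (2). Apply (A3)(c) to the second term. This gives $[\partial^\alpha\xi_a(\beta)]_q\le C$.

For independent $X,Y\in\mathbb R^m$, conditioning on $X$ and Minkowski's inequality give $\|X^TY\|_{L^q}\le\sqrt m\,[X]_q[Y]_q$. The processes $\xi_1$ and $\xi_2$ are independent. So, at each $\beta$, all derivatives of $\xi_1^T\xi_2$ of order at most two have $L^q$ norm at most $C\sqrt m$. The $p$-vector $\bar D^T(\xi_1+\xi_2)$ and its first derivatives have $L^q$ norm at most $C$.

Since $q>p$, Morrey's inequality gives $\sup_{\mathcal B}|f|^q\le C\int_{\mathcal B}(|f|^q+\|\nabla f\|^q)$ for $f\in C^1(\mathcal B)$. Taking expectations,
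$$R_1:=\sup_{\mathcal B}\|\bar D^T(\xi_1+\xi_2)\|=O_p(1),\qquad R_2:=\sup_{\mathcal B}\|\nabla(\xi_1^T\xi_2)\|=O_p(\sqrt m).$$

The pilot criterion equals $\|M\|^2+M^T(\xi_1+\xi_2)+\xi_1^T\xi_2$. Compare its values at $\tilde\beta$ and $\beta_0$. With $\Delta=\tilde\beta-\beta_0$, (A2) yields
$$K^{-2}\|S\Delta\|^2\le\|M(\tilde\beta)\|^2\le R_1\|S\Delta\|+R_2\|\Delta\|\le(R_1+R_2/\mu)\|S\Delta\|.$$
Thus $\|S\Delta\|=O_p(1+\sqrt m/\mu)=O_p(1/\tau)$. ∎

If $[F]_q$ is bounded, this proof uses no restriction on $m/N$. The pilot is then consistent whenever $m=o(\mu^4)$, even for $m\gg N$. The consistency theorem of [WCY] requires $m^2/N\to0$ and $m=O(\mu^2)$.

**Conditioning on the pilot.** The pilot is independent of all other data used for the pair $(k,l)$. In Sections 3.2–3.4 we replace it by an arbitrary deterministic sequence $b=\beta_0+\Delta\in\mathcal B$ with
$$\|S\Delta\|=O(1/\tau),\qquad\text{so that }\Delta\to0\text{ by (1)}. \tag{3}$$
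A remainder that is $o_p(1)$ along every such sequence is $o_p(1)$ uniformly on each set $\{\tau\|S\Delta\|\le C\}$, in the sense that its tail probabilities converge uniformly. By Lemma 1 and independence, it is then $o_p(1)$ at $\tilde\beta$. With $b$ fixed, $\hat\Omega$, $(\hat\Gamma_r)_r$, $\hat\eta_5$, $\hat\eta_6$ and the data in $I_k\cup I_l$ are mutually independent.

### 3.2 The weights

For a random matrix $Q$ put
$$\nu(Q)=\sup_{\|v\|=1}(E\|Qv\|^2)^{1/2},\qquad \|Q\|_*=\max\{\nu(Q),\nu(Q^T)\}.$$
If $Q$ and $Q'$ are independent, then $\nu(QQ')\le\nu(Q)\nu(Q')$. If $\|Q\|\le c$ surely, then $\nu(QQ')\le c\,\nu(Q')$ without independence. Let $B_r=W\Gamma_r^TW$, and note that $\|\Gamma_r\|\le K$.

**Lemma 2.** $\|\hat W-W\|_*\to0$ *and* $\|\hat B_r-B_r\|_*\to0$.

*Proof.* Let $f$ and $h$ be any of $g,G_1,\dots,G_p$. By (A1) and (A3)(a),
$$\sup_{\eta\in\mathcal T}[f(O;b,\eta)-f(O;\beta_0,\eta_0)]_2\le C\|\Delta\|+o(1)\to0. \tag{4}$$
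By Cauchy–Schwarz, $\|P(fh^T)(b,\eta)-P(fh^T)(\beta_0,\eta_0)\|\to0$ uniformly in $\eta$. For fixed $\eta$ and a unit vector $v$, (2) gives
$$E\|(\mathbb P_a-P)fh^Tv\|^2\le n^{-1}P\|f\|^2(h^Tv)^2\le C\zeta/N .$$
Hence $\epsilon:=\|\hat\Omega-\Omega\|_*\to0$ and $\|\hat\Gamma_r-\Gamma_r\|_*\to0$.

Let $\Pi$ project onto the eigenspaces of $\hat\Omega$ with eigenvalue below $t$. Then $\|\Pi\hat\Omega v\|\le t\|\Pi v\|$ for all $v$, and
$$\Pi=\Pi(\Omega-\hat\Omega)W+\Pi\hat\Omega W .$$
Since $\|W\|\le1/(2t)$, we get $\nu(\Pi)\le\epsilon/(2t)+\nu(\Pi)/2$. Thus $\nu(\Pi)\le\epsilon/t$. Next,
$$\hat W-W=\hat W(\Omega-\hat\Omega)W-(I-\hat W\hat\Omega)W,$$
where $\|\hat W\|\le1/t$ and $\|(I-\hat W\hat\Omega)v\|\le\|\Pi v\|$. As $\hat W-W$ is symmetric, $\|\hat W-W\|_*\le\epsilon/t^2$.

Finally,
$$\hat B_r-B_r=\hat W(\hat\Gamma_r-\Gamma_r)^T\hat W+\hat W\Gamma_r^T(\hat W-W)+(\hat W-W)\Gamma_r^TW .$$
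Each term tends to zero in $\nu$. For the first, bound the left factor by $1/t$ and use the independence of $\hat\Gamma_r$ and $\hat W$. The transpose has the same form, with $\Gamma_r$ and $\hat\Gamma_r$ transposed. ∎

### 3.3 Bounds for $T$

For a random function $x$ define the seminorm
$$|x|=[x(O)]_2+\sqrt N\,[Px]_2 .$$
For a deterministic $a\in\mathbb R^m$, let $\bar a$ be the constant function $a/\sqrt N$.

**Lemma 3.** *Let $x$, $Q$, $y$ and the data in $I_k\cup I_l$ be mutually independent. Then*
$$\|T(\bar a,Q,\bar a')\|_{L^2}\le\|a\|\,\|Q\|_*\,\|a'\|,$$
$$\|T(\bar a,Q,y)\|_{L^2}+\|T(y,Q,\bar a)\|_{L^2}\le C\|a\|\,\|Q\|_*\,|y|,$$
$$\|T(x,Q,y)\|_{L^2}\le C\sqrt m\,|x|\,\|Q\|_*\,|y| .$$

*Proof.* The first bound holds because $T(\bar a,Q,\bar a')=a^TQa'$. For mutually independent $X,Q,Y$, successive conditioning gives
$$\|X^TQY\|_{L^2}\le(E\|X\|^2)^{1/2}\|Q\|_*[Y]_2\le\sqrt m\,[X]_2\|Q\|_*[Y]_2. \tag{5}$$
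The statistic $T(\bar a,Q,y)$ is $\sqrt N$ times the average of $a^TQy(O_j)$ over $I_l$. Its second moment is at most $NE(a^TQPy)^2+4E(a^TQy(O))^2$. The first inequality in (5), and symmetry, give the second bound.

For the third bound, condition on $(x,Q,y)$ and split $x$ and $y$ into their means and centered parts. In the doubly centered sum, the terms $(i,j)$ and $(i',j')$ are uncorrelated unless $\{i,j\}=\{i',j'\}$. With $O'$ another independent observation, it follows that
$$ET^2\le C\,E\Big[N^2\{(Px)^TQPy\}^2+N\{x(O)^TQPy\}^2+N\{(Px)^TQy(O')\}^2+\{x(O)^TQy(O')\}^2\Big].$$
Apply (5) to each term. ∎

### 3.4 Reduction to an oracle U-statistic

Let $e(\beta,\eta)=g(\beta,\eta)-Pg(\beta,\eta_0)$. By (A1) and (A3)(c), $|\partial^\alpha e(\beta,\hat\eta)|\le C$ for derivatives of order at most two. Integrate along the segment from $\beta_0$ to $b$ and use (A3)(a),(b). For derivatives of order at most one, this gives
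$$|\partial^\alpha e(b,\hat\eta)-\partial^\alpha e(\beta_0,\eta_0)|\le C\|\Delta\|+o(1)\to0. \tag{6}$$

Fix a unit vector $u\in\mathbb R^p$ and let $c=\tau S^{-1}u$, so that $\|c\|\le\sigma$. A subscript $c$ denotes the linear combination with coefficients $c_r$; for example, $B_c=\sum_r c_rB_r$. For $j=5,6$ put
$$a=D(b)c,\qquad e_j=e(b,\hat\eta_j),\qquad x_j=\partial_ce(b,\hat\eta_j).$$
Let $a_0,e_0,x_0$ be the same objects at $(\beta_0,\eta_0)$. Writing $M=M(b)$, we have
$$g^{(j)}=\bar M+e_j,\qquad G_c^{(j)}=\bar a+x_j .$$
By (A2), (3), (6) and Lemma 2,
$$\|a_0\|=O(\tau),\qquad \|a-a_0\|=o(\tau),\qquad \|M\|=O(1/\tau),\qquad \|M-D(\beta_0)\Delta\|=o(1/\tau),$$
$$|e_0|=O(1),\qquad |e_j-e_0|=o(1),\qquad |x_0|=O(\sigma),\qquad |x_j-x_0|=o(\sigma),$$
$$\|B_c\|=O(\sigma),\qquad \|\hat B_c-B_c\|_*=o(\sigma).$$

**The score.** Expand $c^T\Psi$ into eight terms. Lemma 3 and the trilinearity of $T$ give
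$$\begin{aligned}
T(\bar a,\hat W,\bar M)&=a_0^TWD(\beta_0)\Delta+o_p(1)=\tau u^TS\Delta+o_p(1),\\
T(\bar a,\hat W,e_6)&=T(\bar a_0,W,e_0)+o_p(\tau),\\
T(x_5,\hat W,e_6)&=T(x_0,W,e_0)+o_p(\sqrt m\,\sigma),\\
T(e_5,\hat B_c,e_6)&=T(e_0,B_c,e_0)+o_p(\sqrt m\,\sigma),\\
T(\bar M,\hat B_c,\bar M)&=O_p(\sigma/\tau^2).
\end{aligned}$$
The other three terms, $T(x_5,\hat W,\bar M)$, $T(\bar M,\hat B_c,e_6)$ and $T(e_5,\hat B_c,\bar M)$, are $O_p(\sigma/\tau)$. By (1), all remainders are $o_p(1)$.

Define the oracle score $\Psi^0_{kl}$, evaluated at $(\beta_0,\eta_0)$, by its coordinates
$$T(G_r,W,g)-T(g,B_r,g)=T(PG_r+U_r,W,g).$$
We have shown the first of the following relations, and Lemma 3 gives the second:
$$\tau S^{-1}\Psi=\tau S\Delta+\tau S^{-1}\Psi^0_{kl}+o_p(1),\qquad \tau S^{-1}\Psi^0_{kl}=O_p(1). \tag{7}$$

**The Hessian.** Let primes refer to a second unit vector $u'$. Lemma 3 gives
$$\tau^2u^TS^{-1}\hat HS^{-1}u'=T(\bar a+x_5,\hat W,\bar a'+x_6')=\tau^2u^Tu'+o_p(\tau^2)+O_p(\tau\sigma+\sqrt m\,\sigma^2).$$
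Since $(\tau\sigma+\sqrt m\,\sigma^2)/\tau^2=1/\mu+\sqrt m/\mu^2\to0$,
$$S^{-1}\hat HS^{-1}=I+o_p(1). \tag{8}$$

By (3), (7) and (8), the pilot error cancels in the update:
$$\tau S(\hat\beta_{kl}-\beta_0)=-\tau S^{-1}\Psi^0_{kl}+o_p(1).$$
By the conditioning argument, this also holds for the actual pilot. The sets $\mathcal I_{kl}$ partition all pairs $i\ne j$. Averaging over $(k,l)$ therefore gives
$$-u^T\tau S(\hat\beta-\beta_0)=\frac1{\sqrt N}\sum_ja_0^TWg(O_j)+\frac1{N-1}\sum_{i\ne j}U_c(O_i)^TWg(O_j)+o_p(1). \tag{9}$$

**The variance estimator.** If $Q$ is independent of $(X,Y)$, then $E|X^TQY|\le m[X]_2\|Q\|_*[Y]_2$. By (4) and Lemma 2, replacing all estimated objects in $\hat\Lambda_{rs}$ by their true values changes it by $o_p(m)$. The resulting average has variance at most $CP\|F\|^4/N\le Cm\zeta/N=o(m^2)$. Because $PU_r=0$ and $PU_rg^T=0$, its mean is
$$P(PG_r+U_r)^TWG_s=H_{rs}/N+\Lambda_{rs}.$$
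Hence
$$\tau^2S^{-1}(\hat\Lambda-\Lambda)S^{-1}=o_p(m\sigma^2)+O(1/N)=o_p(1). \tag{10}$$
Also $[U_r]_2\le C$, so $\|\Lambda\|\le Cm$ and $V_N$ is bounded.

**The test statistic.** By Lemma 3,
$$T(g^{(5)},\hat W,g^{(6)})=T(e_0,W,e_0)+o_p(\sqrt m)+O_p(\tau^{-2}).$$
If $m\to\infty$, then $\tau^{-2}=1+m/\mu^2=o(\sqrt m)$. Averaging over $(k,l)$ gives
$$J=\frac1{(N-1)\sqrt{2m}}\sum_{i\ne j}g(O_i)^TWg(O_j)+o_p(1). \tag{11}$$

### 3.5 The central limit theorem

**Lemma 4.** *Let $\xi_1,\dots,\xi_N$ be centered i.i.d. vectors with covariance $\Sigma$, where $\|\Sigma\|\le C$ and $[\xi_1]_4^4=o(N)$. Let $\|a\|\le C$, and let $A$ be symmetric with $\operatorname{tr}A^2\le C$ and $\|A\|\to0$. If $a^T\Sigma a+2\operatorname{tr}\{(A\Sigma)^2\}\to v$, then*
$$N^{-1/2}\sum_ja^T\xi_j+N^{-1}\sum_{i\ne j}\xi_i^TA\xi_j\rightsquigarrow N(0,v).$$

*Proof.* Put $s_j=N^{-1/2}\sum_{i<j}\xi_i$ and $h_j=a+2As_j$. The statistic is the sum of the martingale differences $d_j=N^{-1/2}h_j^T\xi_j$. By the martingale central limit theorem [HH, Corollary 3.1], it suffices to show that $\sum_jEd_j^4\to0$ and that $N^{-1}\sum_jh_j^T\Sigma h_j\to v$ in probability.

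Let $R$ be $A^2$ or $A\Sigma A$. Then $R\succeq0$, $\operatorname{tr}R\le C$ and $\|R\|\to0$. Diagonalizing $R$ and using Minkowski's inequality gives $E(\xi_1^TR\xi_1)^2\le(\operatorname{tr}R)^2[\xi_1]_4^4$. Therefore, uniformly in $j$,
$$\operatorname{Var}(s_j^TRs_j)\le N^{-1}(\operatorname{tr}R)^2[\xi_1]_4^4+2\operatorname{tr}\{(R\Sigma)^2\}\to0 .$$
The case $R=A^2$ shows that $E\|h_j\|^4\le C$. Hence $\sum_jEd_j^4\le C[\xi_1]_4^4/N\to0$.

Next,
$$h_j^T\Sigma h_j=a^T\Sigma a+4a^T\Sigma As_j+4s_j^TA\Sigma As_j .$$
The middle term has $L^2$ norm $O(\|A\|)$. The last term has mean $4\frac{j-1}N\operatorname{tr}\{(A\Sigma)^2\}$ and uniformly vanishing variance. Averaging over $j$ finishes the proof. ∎

Apply Lemma 4 to (9) with
$$\xi=\begin{pmatrix}W^{1/2}g\\ \sigma^{-1}W^{1/2}U_c\end{pmatrix},\qquad a=\begin{pmatrix}W^{1/2}a_0\\0\end{pmatrix},\qquad A=\frac\sigma2\begin{pmatrix}0&I\\I&0\end{pmatrix}.$$
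The vector $\xi$ is the image of $F-PF$ under a matrix of bounded norm, so (A1) and (2) give the moment conditions. Also $\|a\|=\tau$, $\operatorname{tr}A^2=m\sigma^2/2\le1/2$ and $\|A\|=\sigma/2\to0$. The two blocks of $\xi$ are uncorrelated, so
$$a^T\Sigma a+2\operatorname{tr}\{(A\Sigma)^2\}=\tau^2+c^T\Lambda c=u^TV_Nu .$$
The Cramér–Wold device proves part 1.

Equations (8) and (10) prove the first claim of part 2. For the second claim, pass to subsequences along which $V_N$ and $S^{-1}\ell/\|S^{-1}\ell\|$ converge, and use part 1.

Part 3 follows from (11) and Lemma 4 with $\xi=W^{1/2}g$, $a=0$ and $A=I/\sqrt{2m}$. ∎

## 4. Sharpness

The three models below have $p=1$, $\mathcal B=[-1,1]$, linear moments and no nuisance parameter. In each, $[F]_4$ is bounded and $\Omega$ is bounded below. They therefore satisfy (A1)–(A3) with $\zeta=m$.

**Theorem 2.**

**(a) The CUE can fail at $m\asymp\sqrt N$.** *Let $m=o(N)$ and $m/\sqrt N\to\kappa\in(0,\infty]$. There is a model with $\mu^2=m$ in which $\mathcal V^{-1/2}(\hat\beta_{\rm CUE}-\beta_0)$ converges to $N(-\kappa,1)$ if $\kappa<\infty$, and to $-\infty$ in probability if $\kappa=\infty$.*

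**(b) The condition $m=o(N)$ is sharp.** *Let $m/N\to\kappa\in(0,\infty)$. There is a Gaussian model with $\mu^2=N$ in which no estimator $\check\beta$ satisfies $\mathcal V^{-1/2}(\check\beta-\beta_0)\rightsquigarrow N(0,1)$ along all parameter sequences.*

**(c) The condition $m=o(\mu^4)$ and the variance are sharp.** *Let $m,\lambda\to\infty$ with $\lambda\le N$. There is a Gaussian model with $\mu^2\asymp\lambda$ with the following properties. If $\liminf m/\lambda^2>0$, no estimator is consistent along all parameter sequences. If $m/\lambda^2\to0$, no estimator satisfies $\mathcal V^{-1/2}(\check\beta-\beta_0)\rightsquigarrow N(0,v)$ along all parameter sequences for a fixed $v<1$.*

The bias in (a) is the third-moment bias identified for fixed $m$ in [NS]. Part (c) is essentially known from linear instrumental variables [MS, CJ]. We prove it for completeness, using Gaussian random effects as in [CI].

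*Proof of (a).* Let $d=m-1$. Let $\varepsilon$ be a uniform random sign, and put $X=\sqrt2\,1\{\varepsilon=1\}Z$ with $Z\sim N(0,I_d)$ independent of $\varepsilon$. Take $\beta_0=0$ and
$$g=(\varepsilon-\beta\sqrt{m/N},\,X^T)^T .$$
Then $\Omega=I$, $\Lambda=0$ and $\mathcal V=1/m$.

The CUE minimizes $\hat g^T\hat\Omega(\beta)^{-1}\hat g$, where $\hat g$ and $\hat\Omega(\beta)$ are the sample means of $g$ and $gg^T$. The centered sample covariance $\hat\Sigma$ does not depend on $\beta$ and is invertible with probability tending to one. The criterion equals $Q/(1+Q)$ with $Q=\hat g^T\hat\Sigma^{-1}\hat g$. If $\beta^*$ is its minimizer over $\mathbb R$, then $\beta^*\sqrt{m/N}$ is the least-squares intercept in the regression of $\varepsilon$ on $X$.

Let $\Pi$ project onto the column space of the $N\times d$ design matrix. Its columns vanish outside $\{i:\varepsilon_i=1\}$, so $\Pi\boldsymbol\varepsilon=\Pi\mathbf 1$. With $L=\mathbf 1^T\Pi\mathbf 1$,
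$$\sqrt m\,\beta^*=\sqrt N\,\frac{\mathbf 1^T(I-\Pi)\boldsymbol\varepsilon}{\mathbf 1^T(I-\Pi)\mathbf 1}=\frac{N^{-1/2}\sum_i\varepsilon_i-L/\sqrt N}{1-L/N}.$$
Let $n_+$ be the number of positive signs, which exceeds $d$ with probability tending to one. Given the signs, rotational invariance gives $L/n_+\sim\mathrm{Beta}(d/2,(n_+-d)/2)$. So $L$ has conditional mean $d$ and variance at most $2d$, and $L=d+o_p(\sqrt N)$. This proves the claim for $\beta^*$. The CUE is $\beta^*$ truncated to $[-1,1]$, which does not affect either conclusion.

*Proof of (b).* Let $d=m-1$, $X\sim N(0,I_d)$ and $Y=\beta_0+\gamma^TX+\varepsilon$. Here $\varepsilon\sim N(0,1)$ is independent of $X$, and $\|\gamma\|\le2$. Take $g=(Y-\beta,X^T)^T$. The eigenvalues of $\Omega$ lie in $[1/9,9]$. Also $W_{11}=1$ and $\Lambda=0$, so $\mathcal V=1/N$.

Suppose $\check\beta$ has the stated limit along all sequences, and use its sign to decide between $\beta_0=\pm N^{-1/2}$. The error probability tends to $\Phi(-1)$ uniformly over $\|\gamma\|\le2$. Now draw $\gamma\sim N(0,I_d/d)$. Since $\Pr(\|\gamma\|\le2)\to1$, the average error still tends to $\Phi(-1)$.

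Under this prior, and given the design $\mathbf X$, the response vector has law $N(\pm u,I+A)$, where $u=\mathbf 1/\sqrt N$ and $A=\mathbf X\mathbf X^T/d$. The smallest average error of any test is therefore $E\Phi(-\sqrt Q)$, where
$$Q=u^T(I+A)^{-1}u\le1-\frac{u^TAu}{1+\|A\|}.$$
Here $u^TAu\sim\chi^2_d/d$ tends to one. The standard Gaussian bound $\|\mathbf X\|\le2(\sqrt N+\sqrt d)$ holds with probability tending to one. So $Q\le1-c$ with probability tending to one, for some $c\in(0,1)$. The smallest error is thus at least $\Phi(-\sqrt{1-c})+o(1)$. Since $\Phi(-\sqrt{1-c})>\Phi(-1)$, this is a contradiction.

*Proof of (c).* Let $X\sim N(\pi/\sqrt N,I_m)$ and $Y\sim N(\beta_0\pi/\sqrt N,I_m)$ be independent, where $\big|\|\pi\|^2/\lambda-1\big|\le m^{-1/4}$. Take $g=Y-\beta X$. Direct calculation gives
$$\mu^2=\frac{\|\pi\|^2}{1+\beta_0^2},\qquad \Lambda=\frac m{(1+\beta_0^2)^2}.$$
Put $s=\sqrt{\lambda+m}/\lambda$, $h=\min(s,1)$ and $\theta=\lambda/m$. We test $\beta_0=h$ against $\beta_0=-h$ under the prior $\pi\sim N(0,\theta I_m)$. This prior satisfies the constraint on $\pi$ with probability tending to one.

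The sufficient statistics $(x_j,y_j)=\sqrt N(\bar X_j,\bar Y_j)$, $j\le m$, are then i.i.d. with law $N(0,I_2+\theta bb^T)$, where $b=(1,\pm h)^T$. The likelihood ratio test uses the sign of $\sum_jx_jy_j$. This sum has mean $\pm\lambda h$. Since $\theta h^2\le1/m+1/\lambda\to0$, its variance is
$$m\{(1+\theta)(1+\theta h^2)+\theta^2h^2\}\sim m+\lambda .$$
Products of centered jointly Gaussian variables have uniformly bounded kurtosis, so Lyapunov's theorem applies. The smallest average error is
$$\Phi(-h/s)+o(1)\ge\Phi(-1)+o(1).$$

If $\liminf m/\lambda^2>0$, then $h$ is bounded away from zero, and the sign of a consistent estimator would have vanishing error. If $m/\lambda^2\to0$, then eventually $h=s\to0$ and $\mathcal V\sim s^2$. The sign of an estimator with limit $N(0,v)$, $v<1$, would then have limiting error below $\Phi(-1)$. Both contradict the bound. ∎

## 5. The three causal models

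All three examples of [WCY] have the form
$$g=(Z-\pi(X))\,(R-\rho(X))^Th(\beta),\qquad \pi_0=E[Z\mid X],\qquad \rho_0=E[R\mid X].$$
With outcome $Y$ and treatment $A$, they are:

- **Additive structural mean model.** $R=(Y,A)$ and $h=(1,-\beta)$.
- **Multiplicative structural mean model, binary treatment.** $R=((1-A)Y,AY)$ and $h=(1,e^{-\beta})$.
- **Proximal model.** $Z$ stacks $A$ and the treatment proxies, $R$ stacks $Y$, $A$ and the outcome proxy, and $h=(1,-\beta_1,-\beta_2)$.

**Corollary.** *In any of these models, suppose that the coordinates of $Z$ are uniformly bounded and that*
$$\Omega\succeq2tI,\qquad \operatorname{Var}(Z\mid X)\preceq CI,\qquad E[\|R\|^4\mid Z,X]\le C .$$
*Suppose that on a training-sample event $\mathcal E$ with probability tending to one, the coordinates of $\hat\pi$ and $\hat\rho$ are uniformly bounded and*
$$\|\hat\rho-\rho_0\|_{L^2(P)}\le\epsilon_\rho\to0,\qquad \sup_{\|v\|=1}\|v^T(\hat\pi-\pi_0)\|_{L^2(P)}\le\bar\epsilon_\pi\to0 .$$
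*Put*
$$\epsilon_\pi=\sup_{\|v\|=1}\big(E\,1_{\mathcal E}\|v^T(\hat\pi-\pi_0)\|_{L^2(P)}^4\big)^{1/4}\le\bar\epsilon_\pi .$$
*If $\epsilon_\pi\epsilon_\rho=o(N^{-1/2})$, $m=o(N)$ and $m=o(\mu^4)$, then the conclusions of Theorem 1 hold.*

*Proof.* Replace $(\hat\pi,\hat\rho)$ by $(\pi_0,\rho_0)$ outside $\mathcal E$. Each block of $F$ is $(Z-\pi)(R-\rho)^T\partial^\alpha h$. We have $\|Z-\pi\|^2\le Cm$ and $[Z-\pi]_2\le C$. Conditioning on $(Z,X)$ gives (A1) with $q=4$ and $\zeta=m$.

Condition (A2) holds because $M(\beta)$ is linear in $\beta-\beta_0$ in the first and third models, and is a fixed vector times $e^{-\beta}-e^{-\beta_0}$ in the second.

Each block of $\delta$ equals
$$-\{(\pi-\pi_0)(R-\rho)^T+(Z-\pi_0)(\rho-\rho_0)^T\}\,\partial^\alpha h .$$
Its unit projections have $L^2(P)$ norm $O(\bar\epsilon_\pi+\epsilon_\rho)$. Its mean is $P(\pi-\pi_0)(\rho-\rho_0)^T\partial^\alpha h$. Cauchy–Schwarz gives $\sup_\beta[P\delta(\beta,\hat\eta)]_4\le C\epsilon_\pi\epsilon_\rho$. This proves (A3). ∎

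For these models, [WCY] require $\epsilon_\rho=o(m^{-1/2})$ and an error of $o(m^{-3/2})$ in every coordinate of $\hat\pi$. A nonparametric error of order $N^{-1/3}$ in even one coordinate thus limits their result to $m=o(N^{2/9})$. The next example has that rate and allows every $m=o(N)$.

**Example.** Keep the distributional assumptions of the corollary and let $m=o(N)$. Let $X$ be uniform on $[0,1]$, and suppose $\|\pi_0(x)-\pi_0(x')\|\le C|x-x'|$ in Euclidean norm. Let $\hat\pi$ average $Z$ within $L=\lceil N^{1/3}\rceil$ equal bins.

With probability tending to one, each bin contains at least $n/(2L)$ training points. Condition on training covariates with this property. On bin $j$, $\hat\pi-\pi_0$ equals an average residual $\bar e_j$ plus a vector of norm $O(1/L)$. The $\bar e_j$ are independent and centered, with
$$[\bar e_j]_2^2\le CL/N,\qquad [\bar e_j]_4^4\le C(L/N)^2+Cm(L/N)^3 .$$
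Expanding $E\{L^{-1}\sum_j(v^T\bar e_j)^2\}^2$ gives
$$\epsilon_\pi^4\le C(L^{-4}+L^2/N^2+mL^2/N^3)=O(N^{-4/3}).$$
Further, $\sup_{\|v\|=1}L^{-1}\sum_j(v^T\bar e_j)^2$ is the norm of the Gram matrix $(\bar e_i^T\bar e_j/L)_{i,j}$. The mean of this matrix is diagonal with entries $O(m/N)$. The variances of its entries sum to $O(mL^2/N^2+m^2L^2/N^3)=o(1)$. Its norm is therefore $o_p(1)$, and we may choose $\mathcal E$ with $\bar\epsilon_\pi\to0$.

The corollary thus applies for all $m=o(\min\{N,\mu^4\})$, with any bounded learner $\hat\rho$ whose $L^2$ error is $o_p(N^{-1/6})$.
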